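\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,algorithm,algorithmic,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\newcommand{\Poly}{\mathcal{P}}
\newcommand{\bd}{\partial\Poly}
\newcommand{\Sep}{\textsc{Separate}}
\newcommand{\Visit}{\textsc{Visit}}

\title{An optimal time-space trade-off for visibility polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the time needed to compute the visibility polygon of a point in a simple $n$-gon that is stored in read-only memory, for every size of the workspace. With $O(s)$ variables of $O(\log n)$ bits, where $1\le s\le n$, a deterministic algorithm solves the problem in
$O\bigl(n+n\log(\bar r+1)/\log(s\log n)\bigr)$
time. Here $\bar r$ is the number of reflex vertices in the output. We prove a matching lower bound, which also holds for randomized algorithms that may err and may report the vertices in any order. In particular, the complexity with a constant number of variables is $\Theta(n\log n/\log\log n)$. The best previous bound for this case was quadratic.
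\end{abstract}

\section{Introduction}

A point $q$ inside a simple polygon $\Poly$ sees those points that can be joined to it by a segment within $\Poly$. They form the \emph{visibility polygon} of $q$. If $\Poly$ has $n$ vertices, the algorithm of Joe and Simpson~\cite{js} finds it in $O(n)$ time with a stack of linear size. We ask how much time is needed when the input cannot be modified and there is room for only $O(s)$ variables.

Asano \emph{et al.}~\cite{amrw} asked for a subquadratic algorithm with $s=O(1)$. The work closest to ours is that of Barba, Korman, Langerman and Silveira~\cite{bkls}. Let $r$ and $\bar r$ count the reflex vertices of the input and of the output. They obtained $O(n\bar r)$ time with $O(1)$ variables. For $s\in O(\log r)$, they obtained $O(nr/2^s+n\log^2r)$ deterministic time and $O(nr/2^s+n\log r)$ expected time.

Larger workspaces were considered by De \emph{et al.}~\cite{dmn}, and by Barba \emph{et al.}~\cite{bklss}, whose compressed stack gives $O(n\log^2n)$ time with $O(\log n)$ variables and $O(n)$ time with $O(n^\varepsilon)$ variables. In between, it gives $O(n\log^{1+a}n)$ time with $O(n^{1/((1+a)\log\log n)}\log\log n)$ variables, for $0<a<1$. A preprint of Hoorfar and Bagheri~\cite{hb} states linear time with a number of bits proportional to the number of so-called critical vertices. The survey of Banyassady \emph{et al.}~\cite{bkm} asks for the smallest workspace that permits linear time.

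To our knowledge, no subquadratic bound was known for $s=O(1)$, and no superlinear lower bound was known for any $s$. Trade-offs of the form $O(n\log_sn)$ were known for one-dimensional and monotone problems~\cite{ak}.

\subsubsection*{Results}

We show that the worst-case complexity of the problem is
\[
\Theta\left(n+\frac{n\log(\bar r+1)}{\log(s\log n)}\right)
\]
over the whole range of the parameters. This answers both questions above. A constant number of variables allows $O(n\log n/\log\log n)$ time, and linear time on all polygons is possible exactly when $s=n^{\Omega(1)}$. Even with $O(1)$ variables, our deterministic bound is better than the randomized bound of~\cite{bkls} for $\Theta(\log r)$ variables.

Section~\ref{sec:prelim} fixes the model and the notation. In Section~\ref{sec:hidden} we study certificates that a boundary point is hidden. Section~\ref{sec:sub} uses them to locate, in linear time and with $O(1)$ variables, the direction in which visibility passes from one piece of the boundary to a later one. Section~\ref{sec:dc} turns this into a divide-and-conquer algorithm whose recursion stack can be made to fit in $O(1)$ variables. The lower bound is proved in Section~\ref{sec:lower}.

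\medskip\noindent
\textbf{Remark.} Several ingredients come from earlier work. The continuous angle of a secant is Hopf's device~\cite{hopf}. Searching in two directions in tandem goes back to Even and Shiloach~\cite{es}, and was used for common tangents by Abrahamsen and Walczak~\cite{aw}; see also the procedure of Pilz in~\cite{bklss}. Finding the junctions between subproblems before solving them is the strategy of Kirkpatrick and Seidel~\cite{ks}, which Chan and Chen~\cite{cc} applied with many subproblems to hulls of sorted points in small space. We guess the output size as Chan does~\cite{chan}, and our base case is a version of the $O(n\bar r)$ algorithm of~\cite{bkls}. The lower bound applies the method of Borodin and Cook~\cite{bc} at many scales, which are charged to disjoint time ranges in the spirit of~\cite{fs}.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Model of computation}

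We use the limited workspace model~\cite{amrw,bkm}. The vertices of $\Poly$ are given in counterclockwise order in a read-only array with random access, and the output is a write-only stream. The workspace, including any recursion stack, has $O(s)$ words of $O(\log n)$ bits. Thus it has $O(S)$ bits, where $S=s\log n$; logarithms are to base $2$ unless another base is shown. Arithmetic, shifts and Boolean operations on words take constant time, so short integers can be packed into words. Geometric tests of constant degree on $O(1)$ input points also take constant time. A constructed point is stored through the indices of the input points that define it.

The viewpoint $q$ is interior to $\Poly$. As in~\cite{bkls}, no line through $q$ contains two vertices.

\subsubsection*{Notation and basic properties}

Identify the plane with $\mathbb C$ and put $q=0$. Take a line through $q$ that contains no vertex (a horizontal line, rotated symbolically if necessary) as the real axis. Add as a vertex the first point of $\bd$ on its positive half, and let $n$ again denote the number of edges. Starting at this vertex, parametrize $\bd$ counterclockwise by $p\colon[0,n]\to\mathbb C$, so that the vertices correspond to the integers. We identify a parameter with its point. Let $\theta(t)$ be the continuous argument of $p(t)$ with $\theta(0)=0$. Then $\theta(n)=2\pi$, although in between $\theta$ may leave $[0,2\pi]$.

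A non-vertex $z$ is \emph{clear} if the segment $qp(z)$ meets $\bd$ only at $p(z)$. Let $V$ be the set of clear points.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item[(a)] If $p[t,u]$, $qp(t)$ and $qp(u)$ form a simple closed curve, then $|\theta(u)-\theta(t)|<2\pi$.
\item[(b)] The set $V$ is a finite union of open intervals. The function $\theta$ is strictly increasing on $V$, and $\theta(V)$ is $(0,2\pi)$ minus a finite set.
\end{enumerate}
\end{observation}

Indeed, the quantity in (a) is the interior angle of the curve at $q$, and $\theta(u)-\theta(t)$ is positive when the curve is counterclockwise. This is the case when the two segments lie in $\Poly$. Part (b) follows, since a ray from $q$ that avoids the vertices has exactly one clear point.

Our task is to list the intervals of $V$ in order. Their endpoints, without repetitions and without the added vertex, are the vertices of the visibility polygon.

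The components of $[0,n]\setminus V$ are called \emph{gaps}. Both ends of a gap have the same value of $\theta$, and $\{0\}$ and $\{n\}$ are gaps. A gap of positive length is a \emph{pocket}. The end of a pocket nearer to $q$ is a visible reflex vertex whose two edges lie on one side of its line of sight. Following~\cite{bkls}, we let $\bar r$ count only the vertices of this kind, so there are at most $\bar r$ pockets.

For a vertex $m$, let $[m^-,m^+]$ be the gap that contains it, and put
\[
\eta(m)=\theta(m^-)=\theta(m^+),\qquad G(m)=\lceil m^+\rceil-\lfloor m^-\rfloor .
\]
A \emph{block} is an interval $I=[l,m]$ with integers $l<m$, and its length is $|I|=m-l$. It is \emph{live} if it contains a clear point, and \emph{dead} otherwise. Up to a finite set we have $\theta(V\cap I)=(\eta(l),\eta(m))$. Hence $I$ is live if and only if $\eta(l)<\eta(m)$.

\section{Understanding hidden points}\label{sec:hidden}

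The pairs $(t,u)\ne(0,n)$ with $0\le t<u\le n$ form a convex set on which $p(u)-p(t)\ne0$. Hence this vector has a continuous argument $\psi(t,u)$, which we normalize by $\psi(0,1)\in(0,\pi)$. Define
\[
\alpha(t,u)=\psi(t,u)-\theta(u),\qquad \beta(t,u)=\pi-\psi(t,u)+\theta(t).
\]
These are the angles of the triangle $qp(t)p(u)$ at $p(u)$ and at $p(t)$, respectively, except that they keep track of full turns. We have
\begin{equation}\label{eq:sum}
\alpha(t,u)+\beta(t,u)+\bigl(\theta(u)-\theta(t)\bigr)=\pi ,
\end{equation}
and the sines of the three summands have the same sign. They vanish exactly when the triangle is degenerate. Moreover, $\alpha\equiv\pi\pmod{2\pi}$ exactly when $p(u)$ lies between $q$ and $p(t)$, and $\beta\equiv\pi$ exactly when $p(t)$ lies between $q$ and $p(u)$. If one of $t,u$ is fixed and the other moves along an edge, the triangle degenerates at most once. It never degenerates if both lie on the same edge.

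For $t<u$, we say that $u$ \emph{covers} $t$ if $\alpha(t,u)>\pi$, and that $t$ \emph{covers} $u$ if $\beta(t,u)>\pi$. No point covers itself.

\begin{lemma}\label{lem:angles}
\begin{enumerate}
\item[(a)] We have $|\alpha(0,u)|<\pi$ for $0<u<n$. If $z$ is clear, then $|\alpha(z,u)|<\pi$ for all $u>z$, and $|\beta(t,z)|<\pi$ for all $t<z$. In particular, nothing covers $z$.
\item[(b)] If $t\le u$ and neither point covers the other, then $\theta(t)\le\theta(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The function $\alpha(0,\cdot)$ starts in $(0,\pi)$. It is never congruent to $\pi$, as no boundary point lies between $q$ and $p(0)$. This proves the first claim.

Let $z$ be clear. The numbers $\pi-\theta(z)$ and $\alpha(0,z)$ lie in $(-\pi,\pi)$ and have the same sign. By~\eqref{eq:sum} their difference is $\beta(0,z)$, so $|\beta(0,z)|<\pi$. Since $\beta(\cdot,z)$ is never congruent to $\pi$, the bound holds for all $t<z$. Consider now the edge of $z$, on which $\psi$ is constant. Just before $z$ we have $\psi-\theta=\pi-\beta\in(0,2\pi)$. As $\theta$ increases along this edge, $\sin(\psi-\theta)>0$ on it. Thus $\alpha,\beta\in(0,\pi)$ for all pairs on the edge. Finally, $\alpha(z,\cdot)$ is never congruent to $\pi$, so it stays in $(-\pi,\pi)$.

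(b) Suppose that $\Delta=\theta(u)-\theta(t)<0$. As $\alpha,\beta\le\pi$, equation~\eqref{eq:sum} gives $\alpha,\beta\in(0,\pi]$ and $\Delta\ge-\pi$. Comparing the signs of the sines yields $\Delta=-\pi$, and so $\alpha=\beta=\pi$. Then each of the two points lies between $q$ and the other, which is impossible.
\end{proof}

The proof shows that our normalization is the one for which $\alpha,\beta\in(0,\pi)$ on edges with a clear point. Therefore, reflecting $\Poly$ and reversing the parameter exchanges $\alpha$ and $\beta$. The next two lemmas thus hold with the order reversed as well.

\begin{lemma}\label{lem:shield}
Let $0<c<z<u$, where $z$ is clear. If $u$ covers $c$, then so does some point of $(c,z]$.
\end{lemma}
\begin{proof}
Suppose that $\alpha(c,t)\le\pi$ for all $t\in(c,z]$. Let $\Gamma$ be the simple path that follows $\bd$ from $p(c)$ to $p(z)$ and then goes straight to $q$, without its two endpoints. Follow a continuous branch of the orientation-preserving map
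\[
w\longmapsto\ln\frac{w-p(c)}{w}
\]
along $\Gamma$, chosen so that the imaginary part at $p(t)$ is $\alpha(c,t)$. The image $\tilde\Gamma$ is a simple curve with bounded imaginary part, whose real part runs from $-\infty$ to $+\infty$. Along the segment $p(z)q$ the imaginary part is either constant or never a multiple of $\pi$. So it is at most $\pi$ on all of $\tilde\Gamma$. By the Jordan curve theorem, $\tilde\Gamma$ splits the plane in two, and the half-plane $\operatorname{Im}>\pi$ lies on its left.

Since $q$ is to the left of the edge of $z$, the path $\Gamma$ turns left at $p(z)$. The boundary goes straight on, and hence leaves $\Gamma$ on its right. The chain $p(z,u]$ never meets $\Gamma$, because $\Poly$ is simple and $z$ is clear. Its image therefore remains on the right of $\tilde\Gamma$. This gives $\alpha(c,u)\le\pi$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:jump}
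Let $0<c<n$.
\begin{enumerate}
\item[(a)] If a point $u>c$ covers $c$, then so does a vertex in $(c,\lceil u\rceil]$.
\item[(b)] If $k$ is the first vertex after $c$ that covers $c$, then $[c,k]$ contains no clear point.
\end{enumerate}
\end{lemma}
\begin{proof}
On the pairs within a single edge, $\alpha$ is never a multiple of $\pi$. So it exceeds $\pi$ for all such pairs or for none. This proves (a) if $u$ is on an edge with $c$, and (b) if $k$ is.

In the remaining case of (a), $\alpha(c,\cdot)$ equals $\pi$ at most once on $[\lceil u\rceil-1,\lceil u\rceil]$. Hence it exceeds $\pi$ at an endpoint of this edge.

In the remaining case of (b), we have $c<k-1$. The point $c$ is covered, so it is not clear. By Lemma~\ref{lem:shield} and (a), a clear point in $(c,k-1]$ would contradict the choice of $k$. On $[k-1,k]$, the angle $\alpha(c,\cdot)$ reaches $\pi$ and then exceeds it. At that point the edge lies on the ray from $q$ through $p(c)$, and $\sin(\theta(\cdot)-\theta(c))$ becomes negative. Thus $\theta$ decreases along this edge, which therefore has no clear point.
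\end{proof}

\subsubsection*{Computing with the angles}

A value of $\theta$ or $\psi$ is stored as its defining points and an integer number of full turns, which is $O(n)$ in absolute value. When one parameter moves along one edge, the value changes by less than $\pi$, so it can be updated in constant time.

A \emph{finger} consists of an edge, the value of $\theta$ at its first vertex, and the common value of $\psi$ for the pairs on that edge. We have a finger on the first edge. A finger moves to an adjacent edge in constant time, through the pairs $(k-1,k)$, $(k-1,k+1)$, $(k,k+1)$. Given a finger at $c$, we can walk away from $c$ in either direction and test in constant time per vertex whether it covers $c$.

\section{Constant-workspace subroutines}\label{sec:sub}

Let $I=[l,i_0]$ and $J=[j_0,m]$ be blocks with $i_0\le j_0$. A \emph{separator} of $I$ and $J$ is a value $\xi\in[-\infty,\infty]$ such that $\theta\le\xi$ on $V\cap I$ and $\theta\ge\xi$ on $V\cap J$. Although $V$ depends on all of $\Poly$, Algorithm~\ref{alg:sep} finds a separator by reading only $I$ and $J$.

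\begin{algorithm}[ht]
\caption{$\Sep(I,J)$ for $I=[l,i_0]$ and $J=[j_0,m]$}\label{alg:sep}
\begin{algorithmic}[1]
\STATE $i\gets i_0$, $j\gets j_0$
\WHILE{$i>l$ and $j<m$}
\STATE if $i$ covers all of $[j,j+1]$, set $j\gets j+1$ and start the next iteration
\STATE $c'\gets$ the first point of $[j,j+1]$ that $i$ does not cover
\STATE if $c'$ covers all of $[i-1,i]$, set $i\gets i-1$ and start the next iteration
\STATE $c\gets$ the last point of $[i-1,i]$ that $c'$ does not cover
\STATE\label{line:search} alternating between single steps, walk backward in $I$ from $c$ looking for a vertex that covers $c$, and forward in $J$ from $c'$ looking for a vertex that covers $c'$
\STATE at the first success, move $i$ (respectively $j$) to the vertex found
\STATE if both walks end without success, return $\theta(c)$
\ENDWHILE
\STATE return $-\infty$ if $i=l$, and $+\infty$ otherwise
\end{algorithmic}
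\end{algorithm}

\begin{lemma}\label{lem:sep}
Given a finger in each of $I$ and $J$, and the value $\psi(i_0,j_0)$ if $i_0<j_0$, Algorithm~\ref{alg:sep} returns a separator in $O(|I|+|J|)$ time using $O(1)$ variables.
\end{lemma}
\begin{proof}
The invariant is that $[i,i_0]$ and $[j_0,j]$ contain no clear point. Lines 3 and 5 preserve it by Lemma~\ref{lem:angles}(a). It shows that the last line is correct.

Consider line~\ref{line:search}. The points of $[j,c')$ are covered, and either $c'=j$ or $\beta(i,c')=\pi$. So $[j_0,c']$ has no clear point, and similarly $[c,i_0]$ has none. By Lemma~\ref{lem:jump}(b), a successful search preserves the invariant.

Suppose that both searches fail. By construction, $c'$ does not cover $c$. We claim that $c$ does not cover $c'$ either. This holds by construction if $c=i$. If $c<i$, then $\alpha(c,c')=\pi$, so $c$ is the only point of $[i-1,i]$ collinear with $q$ and $p(c')$. Hence $\beta(\cdot,c')\ne\pi$ on $(c,i]$. As $\beta(i,c')\le\pi$, continuity gives $\beta(c,c')\le\pi$, as claimed. Lemma~\ref{lem:angles}(b) now yields $\theta(c)\le\theta(c')$.

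Let $z\in V\cap I$. Then $z<c$. The point $z$ does not cover $c$, by Lemma~\ref{lem:jump}(a), and $c$ does not cover the clear point $z$. Thus $\theta(z)\le\theta(c)$. In the same way, $\theta(z)\ge\theta(c')\ge\theta(c)$ for $z\in V\cap J$. So $\theta(c)$ is a separator.

We maintain fingers at $i$ and $j$, and the value $\psi(i,j)$. Each of $c,c'$ is a vertex or is collinear with $q$ and a vertex, so it has a description of constant size. Since the two walks alternate, every iteration other than the last takes time proportional to the increase of $j-i$. The last one takes $O(|I|+|J|)$ time.
\end{proof}

The next lemma allows us to forget a gap and remember only its approximate size.

\begin{lemma}\label{lem:gap}
Given a vertex $m>0$ with a finger, and an integer $g>G(m)$, we can compute $m^-$ and $m^+$ in $O(g)$ time using $O(1)$ variables.
\end{lemma}
\begin{proof}
The case $m=n$ is trivial. Otherwise, both $I=[m-g,m]\cap[0,n]$ and $J=[m,m+g]\cap[0,n]$ are live. Their only separator is then $\eta(m)$, and Lemma~\ref{lem:sep} computes it. The first edge hit by a ray from $q$ at an angle just below $\eta(m)$ belongs to $I$. One scan of $I$ finds this edge and hence $m^-$. One scan of $J$ finds $m^+$.
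\end{proof}

Separators also identify dead blocks.

\begin{lemma}\label{lem:live}
Let $A_1,\dots,A_h$ be blocks with disjoint interiors, in increasing order. Let $\xi_k$ be a separator of $A_k$ and $A_{k+1}$.
\begin{enumerate}
\item[(a)] If $\xi_{k-1}\ge\xi_k$, then $A_k$ is dead.
\item[(b)] Suppose that $A_1$ and $A_h$ are live, and that every clear point between them is in some $A_k$. If $\xi_1<\dots<\xi_{h-1}$, then all the blocks are live.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\theta(V\cap A_k)$ is open and contained in $[\xi_{k-1},\xi_k]$, which gives (a). For (b), let $1<k<h$. The interval $(\xi_{k-1},\xi_k)$ lies between $\theta(V\cap A_1)$ and $\theta(V\cap A_h)$. By Observation~\ref{obs:basic}, it contains $\theta(z)$ for a clear point $z$ between $A_1$ and $A_h$. The separators exclude $z$ from every block other than $A_k$.
\end{proof}

Our last subroutine is essentially the output-sensitive algorithm of~\cite{bkls}. We include a proof in the present notation.

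\begin{lemma}\label{lem:leaf}
Let $f<e$, where $f$ is the right end of a gap and $e$ is the left end of a gap. Suppose that $[f,e]$ meets $N$ edges and contains $\rho$ pockets. Given a finger at $f$, we can report $V\cap[f,e]$ in order using $O(1)$ variables. This takes $\rho+1$ rounds of $O(N)$ time each.
\end{lemma}
\begin{proof}
In one round, walk from $f$ while $\theta$ increases and is less than $\theta(e)$. Let $v$ be the point where the walk stops. Let $R$ be the union of the open segments $qp(t)$ for $f<t<v$. The boundary cannot enter $R$ across $p[f,v]$. Nor can it enter across $qp(f)$, since the points just after $f$ are clear. It can thus enter and leave only across $qp(v)$. One scan of $[v,e]$ therefore identifies its vertices in $R$ and selects the one of smallest angle.

If $\bd$ meets $R$, the smallest angle in $\bd\cap R$ is attained at a vertex $u$. This vertex is visible and is the right end of the next pocket. So it lies in $[v,e]$, and the scan finds it. We report the part of $(f,v)$ before the angle $\theta(u)$ and continue from $u$.

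Otherwise, all non-vertices of $(f,v)$ are clear, and we report them. Either $v=e$, or $v$ is the left end of a pocket. In the latter case we find its right end by shooting a ray at an angle just above $\theta(v)$, and continue from there.
\end{proof}

\section{A divide-and-conquer algorithm}\label{sec:dc}

Let $b$ be the largest power of two not exceeding $\max(2,S^{1/4})$, and let $n'=2^{\lceil\log n\rceil}$. Put $L_d=\max(1,n'/b^d)$. The blocks of \emph{depth} $d$ are the blocks of the form $[kL_d,(k+1)L_d]\cap[0,n]$. They form a tree in which each node has at most $b$ children. Given a parameter $D\ge1$, we regard a block as a leaf if its depth $d$ satisfies $d=D$ or $L_d=1$.

Algorithm~\ref{alg:visit} traverses the live blocks from left to right. A single global variable $f$, equipped with a finger, marks the beginning of the part of $V$ that is still to be reported. We start with $f=0$ and call $\Visit([0,n],1)$.

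The algorithm relies on an \emph{estimator}. This procedure receives an internal live block and its first and last live children, and produces a \emph{summary}. For every live child other than the last, with right end $m'$, the summary must yield an integer $g'>G(m')$ in $O(g')$ time. The \emph{cost} of the estimator at a block is its running time plus the sum of these integers $g'$.

\begin{algorithm}[ht]
\caption{$\Visit(I,g)$, where $I=[l,m]$ is live, $f=\inf(V\cap I)$ and $g>G(m)$}\label{alg:visit}
\begin{algorithmic}[1]
\STATE walk a copy of the finger to $m$, and compute $m^-$ and $m^+$ by Lemma~\ref{lem:gap}
\IF{$I$ is a leaf}
\STATE\label{line:leaf} report $V\cap[f,m^-]$ by Lemma~\ref{lem:leaf}
\STATE $f\gets m^+$
\ELSE
\STATE $J^*\gets$ the child that contains the points just before $m^-$
\STATE $\lambda\gets\lceil\log(G(m)+1)\rceil$
\STATE run the estimator, and then forget $g$, $m^-$ and $m^+$
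\REPEAT
\STATE $J\gets$ the child that contains the points just after $f$
\STATE $g'\gets2^\lambda$ if $J=J^*$; otherwise obtain $g'$ from the summary
\STATE $\Visit(J,g')$
\UNTIL{$J=J^*$}
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:scheme}
Algorithm~\ref{alg:visit} reports $V$ in order. Apart from line~\ref{line:leaf} and the cost of the estimator, it takes $O(nD)$ time. If a summary has at most $\sigma$ bits, it uses $O(\log n+D\sigma)$ bits in addition to the workspace of one call to the estimator. If $\sigma=O(1)$, this bound improves to $O(\log n)$.
\end{lemma}
\begin{proof}
By induction, a call reports $V\cap I$ and ends with $f=m^+$. Indeed, the loop then runs through exactly the live children. The last of them is $J^*$, whose right end lies in the gap of $m$. So $2^\lambda$ is a valid bound for $J^*$.

Line 1 takes $O(|I|+g)$ time. The terms $|I|$ add up to at most $n$ at each depth. Values of $g$ that come from a summary are included in the cost of the estimator. Every other value satisfies $g\le2(G(m)+1)\le2(m^+-m^-)+6$. The right ends of distinct live blocks of one depth lie in distinct gaps, so these values add up to $O(n)$ at each depth. The finger at $f$ only moves forward, in $O(n)$ total time.

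A suspended call keeps only its summary, the number $\lambda$, and the ranks of $J$ and $J^*$ among the children. The current block and depth are held globally, and those of the parent are recovered by arithmetic. Without its summary, a call thus needs $O(\log b+\log\log n)=O(\log b)$ bits. There are at most $\min(D,\lceil\log_bn'\rceil)$ suspended calls, which gives the space bounds.
\end{proof}

We give two estimators. The first is elementary, and suffices when $D\ge b^2$.

\subsection{Deep recursion}

\begin{lemma}\label{lem:deep}
There is an estimator that uses $O(1)$ variables, has summaries of one bit, and has total cost $O(nD+nb^2)$.
\end{lemma}
\begin{proof}
Consider a block of depth $d$, and its children from the first live one to the last. In one pass, apply $\Sep$ to each adjacent pair and check whether the results strictly increase. This takes $O(L_d)$ time. The outcome is the summary.

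If they increase, all these children are live by Lemma~\ref{lem:live}(b). We may then use $g'=3L_{d+1}$ for each of them, and the cost is $O(L_d)$.

Otherwise we use $g'=2L_d$, which is valid because the gaps in question lie inside the block. The cost is $O(bL_d)=O(b^2L_{d+1})$. By Lemma~\ref{lem:live}(a), there is a dead child of length $L_{d+1}$, and we charge $O(b^2)$ to each of its edges. Dead blocks are never visited, so no edge is charged twice.
\end{proof}

\begin{theorem}\label{thm:const}
The visibility polygon can be reported in order in $O(n\log n/\log\log n)$ time by a deterministic algorithm that uses $O(1)$ variables.
\end{theorem}
\begin{proof}
Take $s=1$ and $D=\lceil\log_bn'\rceil$. Then $b^2=O(\sqrt{\log n})$ and $D=O(\log n/\log\log n)$. The leaves are single edges, so line~\ref{line:leaf} takes $O(n)$ time in total. Apply Lemmas~\ref{lem:scheme} and~\ref{lem:deep}.
\end{proof}

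\subsection{Shallow recursion}

When $D<b^2$ we cannot afford the term $nb^2$. We will instead determine exactly which children are live, in linear time. We use two known results.
\begin{itemize}
\item The visibility polygon of a point in a simple $N$-gon, or on its boundary, can be computed in $O(N)$ time~\cite{js}.
\item Given a simple chain of $N$ edges inside a triangle, one can compute in $O(N)$ time a triangulation of the triangle that includes the edges of the chain~\cite{chazelle}, together with a structure for point location in $O(\log N)$ time~\cite{kirk}.
\end{itemize}
These algorithms are deterministic and use coordinates only in tests of constant size. They store $O(N)$ indices, pointers and counters. We run them on subchains of $\bd$, with indices relative to the start of the subchain, so that they need $O(N\log N+\log n)$ bits.

In this subsection, a block with $L_d\le b^3$ is also a leaf, called \emph{small}. At a small leaf, we replace line~\ref{line:leaf} by the first result above. It is applied to the polygon bounded by $p[f,m^-]$ and the two segments to $q$, or to $\Poly$ itself at the root. This takes linear time and $O(b^3\log b+\log n)=O(S)$ bits.

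At an internal block we will need separators of children that are far apart. Lemma~\ref{lem:sep} requires a value of $\psi$ for such a pair, and there is no time to obtain it by walking from one child to the other. The next two lemmas show that four bits of this value can be tabulated, and that they are enough.

\begin{lemma}\label{lem:table}
Let $m_1<m_2<\cdots$ be the vertices at which consecutive children of an internal block of depth $d$ meet. Given a finger in the block, all values $\psi(m_k,m_{k'})$ with $k<k'$ can be tabulated modulo $32\pi$ in $O(L_d)$ time, using $O(b^2\log b+\log n)$ bits.
\end{lemma}
\begin{proof}
The $m_k$ form an arithmetic progression and need not be stored. Its difference is a multiple of $b^2$. Starting at $m_1$, we process the boundary in batches $[x,y]$ of $b^2$ edges. We maintain $\psi(m_k,x)$ modulo $32\pi$ for all $m_k<x$, and copy these residues to the table whenever we reach some $m_{k'}$. If $x=m_k$, we initialize $\psi(m_k,y)$ by walking along the batch.

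For a point $w$ off the batch, let $\omega(w)$ be the total change of the argument of $p(t)-w$ as $t$ goes from $x$ to $y$. Then $\psi(m_k,y)=\psi(m_k,x)+\omega(p(m_k))$. If $w$ moves along a segment that misses the batch, the change of $\omega(w)$ is the change of $\arg(p(y)-w)$ minus that of $\arg(p(x)-w)$. It can be computed in constant time.

Fix a triangle that contains $\Poly$ in its interior, and triangulate it together with the batch. Compute $\omega$ at the centroid of one face by a walk along the batch. An arc does not disconnect the triangle, so we can propagate this value to all centroids through the midpoints of edges that are not in the batch. Each value takes $O(\log b)$ bits. Now each $\omega(p(m_k))$ is obtained by one point location query. A batch takes $O(b^2+b\log b)=O(b^2)$ time.
\end{proof}

An \emph{anchor} of a block $J=[l,m]$ is a point $a\in(l,m)$ such that $qp(a)$ meets $p(J)$ only at $p(a)$. We fix one for each block. If $|J|=1$ it is the midpoint. Otherwise it is the first point of $p(J)$ on the ray from $q$ through $p(l+1)$. It is found in $O(|J|)$ time, without a finger.

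\begin{lemma}\label{lem:anchor}
If $a$ is an anchor of a live block $J=[l,m]$, then $|\theta(a)|<4\pi$. Moreover, $|\beta(t,a)|<10\pi$ for all $t<a$, and $|\alpha(a,u)|<10\pi$ for all $u>a$.
\end{lemma}
\begin{proof}
Choose a clear point $z\in J$ that is not collinear with $q$ and $p(a)$. Observation~\ref{obs:basic} gives $|\theta(a)-\theta(z)|<2\pi$, and so $|\pi-\theta(a)|<3\pi$. By~\eqref{eq:sum} and Lemma~\ref{lem:angles}(a), we get $|\beta(0,a)|<4\pi$.

Let $\Gamma$ follow $J$ from $p(a)$ to $p(z)$ and then go straight to $q$, without its endpoints. Consider the branches of $\ln((w-p(a))/w)$. Their imaginary part is an odd multiple of $\pi$ exactly on the open segment $qp(a)$, which $\Gamma$ avoids. Hence every horizontal strip between consecutive odd multiples of $\pi$ contains an image of $\Gamma$, whose real part runs from $-\infty$ to $+\infty$. The chain $p[0,l]$ avoids $\Gamma$, so its image cannot cross a whole strip. On a suitable branch, the imaginary part at $p(t)$ is $-\beta(t,a)$. Thus $\beta(\cdot,a)$ varies by less than $4\pi$ on $[0,l]$.

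On $[l,a)$ it varies by at most $2\pi$, because this chain avoids the open segment $qp(a)$. Adding the three bounds proves the claim for $\beta$. The claim for $\alpha$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:shallow}
There is an estimator that uses $O(S)$ bits, has summaries of $b$ bits, and has total cost $O(nD)$.
\end{lemma}
\begin{proof}
The summary records which children are live. If a live child is followed by $\delta$ dead children and then a live one, we use $g'=(\delta+3)L_{d+1}$. These values add up to $O(L_d)$. It remains to compute the summary in $O(L_d)$ time.

\emph{Screening.} Build the table of Lemma~\ref{lem:table}. Move a finger through the children from the first live one to the last. Discard a child with anchor $a$ unless $|\theta(a)|<4\pi$ and $|\psi|<15\pi$ on the edge just before $a$. Since $\psi(t,a)=\pi+\theta(t)-\beta(t,a)$, Lemma~\ref{lem:anchor} shows that only dead children are discarded. For each remaining child, store the numbers of full turns in the finger on that edge. This takes $O(1)$ bits per child. We can now recover a finger in any remaining child in $O(L_{d+1})$ time, by recomputing its anchor.

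\emph{Separating two children.} Let $I=[l,i_0]$ and $J=[j_0,m]$ be remaining children with $i_0<j_0$, and let $a$ and $a'$ be their anchors. Walks inside $I$ and $J$ give the exact difference $\psi(a,a')-\psi(i_0,j_0)$. With the table, this gives $\psi(a,a')$ modulo $32\pi$. We have
\[
\psi(a,a')=\alpha(a,a')+\theta(a')=\pi+\theta(a)-\beta(a,a').
\]
If at least one of $I,J$ is live, then Lemma~\ref{lem:anchor} and the screening give $|\psi(a,a')|<15\pi$. We choose the representative in $(-16\pi,16\pi]$, derive $\psi(i_0,j_0)$ from it, and run $\Sep$.

If both children are dead, the chosen value may be off by full turns. This does not affect the time bound of $\Sep$, and any result is then a separator. Adjacent children need no value of $\psi$. In all cases we obtain, in $O(L_{d+1})$ time, a separator $\xi(I,J)$ that is the same whenever it is recomputed.

\emph{Finding the live children.} Process the remaining children in order, keeping a stack of their ranks. Let $J$ be the next child. While the stack has at least two entries and its top two, $A'$ below $A$, satisfy $\xi(A',A)\ge\xi(A,J)$, pop $A$. Then push $J$.

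By Lemma~\ref{lem:live}(a), only dead children are popped. At the end, the separators of consecutive entries strictly increase. By Lemma~\ref{lem:live}(b), the stack then consists of exactly the live children. We have computed $O(b)$ separators, in $O(L_d)$ time, and the stack takes $O(b\log b)$ bits.
\end{proof}

\begin{theorem}\label{thm:upper}
For $1\le s\le n$, a deterministic algorithm with $O(s)$ variables reports the visibility polygon in counterclockwise order in $O\bigl(n+n\log(\bar r+1)/\log(s\log n)\bigr)$ time.
\end{theorem}
\begin{proof}
For $D=1,2,4,\dots$, run Algorithm~\ref{alg:visit} with its output suppressed. Use Lemma~\ref{lem:shallow} and small leaves if $D<b^2$, and Lemma~\ref{lem:deep} otherwise. Abort a run once the calls to Lemma~\ref{lem:leaf} have found more than $b^D$ pockets in total. Repeat the first run that is not aborted, this time with output.

In one run, the leaves take $O(n+\min(b^D,n)L_D)=O(n)$ time. So the run takes $O(nD)$ time with either estimator. It uses $O(S)$ bits, since $Db<b^3$ when Lemma~\ref{lem:shallow} is used. A run with $b^D\ge\bar r$ is not aborted. The total time is therefore $O(n+n\log_b(\bar r+1))$, and $\log b=\Theta(\log S)$.
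\end{proof}

\section{A matching lower bound}\label{sec:lower}

In this section $S\ge\log n$ is an integer such that the algorithm has at most $2^S$ memory states. In one step it may read a vertex, change its state arbitrarily, and report a point. We assume that points are reported by their coordinates; evaluating an implicit description costs only $O(1)$ further reads. Our polygons have rational coordinates of $O(\log n)$ bits, so the bound also applies if variables can hold input coordinates.

The idea is that a few vertices, placed anywhere in a stretch of the boundary, can hide the whole stretch. An algorithm has to read much of a stretch before reporting any vertex in it. It must usually do so shortly before, since it cannot remember the outcome for many stretches. This forces separate reads at each of about $\log r/\log S$ scales.

\subsection{The polygons}

Let $32\le r\le n$, and put
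\[
B=16000S^3,\qquad k=\lfloor\log_B(r/32)\rfloor .
\]
Assume for now that $k\ge1$, and note that $k\le\log n\le S$. Define
\[
N_1=4\lfloor n/(32B^k)\rfloor,\qquad N_j=N_1B^{j-1},\qquad M=N_{k+1}.
\]
Then $n/16\le M\le n/8$. There are $M$ \emph{cells}, numbered from $0$. For each \emph{level} $j=1,\dots,k$, we partition them into \emph{groups} of $N_j$ consecutive cells.

Independently, each group is \emph{active} with probability $\delta=1/(100k)$, and each active group \emph{chooses} one of its cells uniformly at random. A cell has \emph{value} $j$ if it is chosen by its group of level $j$, and this group contains no cell chosen at a higher level. All other cells have value $0$.

We first draw a chain in an auxiliary $(x,y)$-plane, to be viewed from below. The \emph{ceiling} is the parabola $y=-(x/(10M+1))^2$. Cell $i$ is assigned the range $10i\le x\le10i+10$ and has seven consecutive vertices. If its value is $0$, they lie on the ceiling at $x=10i+2,\dots,10i+8$. If its value is $j\ge1$, let $[x_0,x_1]$ be the range of its group of level $j$. We keep the first two vertices and the last one, and replace the other four by
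\[
(10i+4,\,-2j),\quad \Bigl(x_0+\tfrac{j}{k+1},\,-2j-1\Bigr),\quad \Bigl(x_1-\tfrac{j}{k+1},\,-2j-1\Bigr),\quad (10i+7,\,-2j).
\]
This forms a narrow stem that hangs from the ceiling and carries a wide cap. The first vertex of a cell is its \emph{marker}. We add one ceiling vertex at $x=0$, and $n-7M-2\ge1$ equally spaced ceiling vertices with $10M<x\le10M+1$.

The chain is simple. Caps of different levels lie in disjoint horizontal strips, and caps of one level have disjoint ranges. A stem could only meet a cap of a lower level whose group contains its cell, which the definition of the values excludes. All vertices have different $x$-coordinates.

Apply the projective map $(x,y)\mapsto(1,x)/(1-y)$. It takes downward rays to segments that end at $q=(0,0)$. Close the chain with the vertex $(-1,-11/2)$. The two new edges stay outside the cone spanned by the chain, apart from their endpoints on it. We obtain a simple $n$-gon around $q$, with no two vertices collinear with $q$. There are at most $2B^k$ groups, so there are at most $12B^k+3\le r$ reflex vertices.

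\begin{observation}\label{obs:marker}
A marker is a vertex of the visibility polygon if and only if it belongs to no active group.
\end{observation}

Indeed, a marker is a strictly convex vertex, and only the cap of a group that contains it can hide it. Conversely, the active group of highest level that contains a given marker has a cap, and this cap hides the marker.

\subsection{Counting reads}

Consider a deterministic algorithm whose transitions may depend on the number of the step. We allow it to read a whole cell in one step, that is, to learn its value.

Fix a level $j$. A cell is \emph{free} if it is in no active group of a level below $j$. A group of level $j$ is \emph{sparse} if at least three quarters of its cells are free. Consider a run that starts at a given step in a given state, whether or not the actual execution reaches this state. The run \emph{guesses} a sparse group if, when it first reports a marker of that group, it has read fewer than half of the group's cells. The guess is \emph{lucky} if the group is inactive. Let $\mu=2000kS$.

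\begin{lemma}\label{lem:guess}
For a fixed level, starting step and starting state, the probability that the run makes at least $\mu$ guesses, of which the first $\mu$ are lucky, is at most $2^{-5S}$.
\end{lemma}
\begin{proof}
Fix all random choices at levels other than $j$. This determines the free cells and the sparse groups. The values in a group $A$ of level $j$ now depend only on the outcome of $A$, which is either inactivity or a chosen cell. Changing this outcome from inactivity to a free cell $i$ alters the value of no cell other than $i$.

Condition on the history of the run up to a guess of $A$, and on all earlier guesses being lucky. Each of these conditions concerns a single group. By independence, the outcome of $A$ has its original distribution, restricted to the outcomes consistent with the values read in $A$. If inactivity is not consistent, the guess is not lucky. If it is consistent, then so is the choice of any unread free cell. There are at least $N_j/4$ such cells, each with original probability $\delta/N_j$. The guess is thus lucky with probability at most
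\[
\frac{1-\delta}{1-\delta+\delta/4}\le\Bigl(1+\frac1{400k}\Bigr)^{-1}.
\]
The $\mu$-th power of this bound is at most $2^{-5S}$.
\end{proof}

\begin{lemma}\label{lem:count}
If the algorithm stops within $T$ steps and is correct with probability at least $1/2$ on the random polygon, then $T\ge kM/16$.
\end{lemma}
\begin{proof}
Suppose that $T<kM/16$. Put $t_j=N_{j+1}/4$ for $0\le j\le k$. For each level $j\ge1$, divide time into consecutive \emph{windows} of $t_j$ steps.

There are at most $kT2^S\le n^32^S\le2^{4S}$ choices of a level, a window and a state at the start of that window. So with probability at least $1-2^{-S}\ge31/32$, the event of Lemma~\ref{lem:guess} occurs for none of them. Let $H$ be the set of cells that lie in an active group. Its expected size is at most $k\delta M=M/100$, so $|H|\le M/8$ with probability at least $0.92$. Fix a polygon for which both statements hold and the algorithm is correct.

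By Observation~\ref{obs:marker}, all guesses made on this polygon from an actual state are lucky. Hence each window of level $j$, regarded as a run, makes fewer than $\mu$ guesses. The groups of level $j$ that are guessed in some window contain in total at most
\[
\mu N_j\Bigl(\frac{T}{t_j}+1\Bigr)\le\frac{\mu M}{B}\Bigl(\frac k4+1\Bigr)\le\frac{2\mu kM}{B}\le\frac M4
\]
cells. The groups of level $j$ with more than a quarter of their cells in $H$ contain at most $M/2$ cells. Call all other groups of level $j$ \emph{good}. They contain at least $M/4$ cells.

A good group $A$ of level $j$ is sparse and has a visible marker. Let $\tau(A)$ be the first step in which a marker of $A$ is reported. Since $A$ is not guessed in the window of this step, at least $N_j/2$ of its cells are read during $(\tau(A)-t_j,\tau(A)]$. Let $R(A)$ be the set of steps in
\[
(\tau(A)-t_j,\ \tau(A)-t_{j-1}]
\]
that read a cell of $A$. Then $|R(A)|\ge N_j/2-t_{j-1}=N_j/4$.

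The sets $R(A)$ are pairwise disjoint. This is immediate for disjoint groups. Otherwise, let $A\subset A'$ have levels $j<j'$. Then $\tau(A')\le\tau(A)$, so every step of $R(A')$ is at most $\tau(A')-t_{j'-1}\le\tau(A)-t_j$. It therefore precedes all of $R(A)$.

Each of the $k$ levels thus accounts for at least $M/16$ steps of its own. This contradicts $T<kM/16$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $0\le r\le n$ and $S\ge\log n$. Suppose that a randomized algorithm with $S$ bits of memory reports the vertices of the visibility polygon, in any order, and is correct with probability at least $2/3$ on each input. Then it takes $\Omega\bigl(n+n\log(r+1)/\log S\bigr)$ expected time on some $n$-gon with at most $r$ reflex vertices.
\end{theorem}
\begin{proof}
A convex polygon forces $\Omega(n)$ time by the size of the output. This suffices if $r<32B$, since then $\log(r+1)=O(\log S)$. Otherwise $k\ge1$ and $k=\Omega(\log r/\log S)$.

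Let $T_0$ bound the expected time on all our polygons. Stop the algorithm after $\lceil6T_0\rceil$ steps. By Markov's inequality it is still correct with probability at least $1/2$. By averaging, we can fix the random bits offered in each step so that it is correct with probability at least $1/2$ on the random polygon. Lemma~\ref{lem:count} gives $\lceil6T_0\rceil\ge kM/16\ge kn/256$.
\end{proof}

Since $\bar r\le r$, Theorems~\ref{thm:upper} and~\ref{thm:lower} combine into our main result.

\begin{theorem}
Let $1\le s\le n$ and $0\le r\le n$. With $O(s)$ variables, the worst-case time needed to compute the visibility polygon of a point in a simple $n$-gon with at most $r$ reflex vertices is
\[
\Theta\left(n+\frac{n\log(r+1)}{\log(s\log n)}\right).
\]
The same holds if $r$ bounds only the number of reflex vertices in the output. The upper bound is attained by a deterministic algorithm that reports the vertices in order. The lower bound holds for bounded-error randomized algorithms and any order of output.
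\end{theorem}

\end{document}
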